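\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dr}{\mathscr D_R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short construction of topological $I$--adic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P42, 55P43, 55T15}
\keywords{Structured ring spectra, regular quotient, Adams resolution,
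Bockstein operation, Koszul complex}

\begin{document}

\begin{abstract}
Let $F$ be the quotient of a ring spectrum $T$ by a regular sequence which
generates an ideal $I$ of $T_*$. A theorem of W\"uthrich says that Bockstein
operations assemble to a relative injective resolution of $T$ whose Adams
resolution realizes the $I$--adic filtration of $T_*$, and it determines the
$F$--homology of this tower. We give a short proof of the whole theorem,
infinite sequences and non-commutative $F$ included. No spectral sequence is
used. The homotopy groups are found by lifting monomials in the generators
of $I$ up the tower, one factor at a time.
\end{abstract}

\maketitle

\section*{Introduction}

The cohomology theories built from complex cobordism often come in pairs $T$
and $F$ with $F_*=T_*/I$, where $I$ is generated by a regular sequence.
Familiar cases are $BP$ and $P(n)$, or $E(n)$ and $K(n)$. Usually $F$ is the
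easier theory to compute, and one would like to work back from it to $T$. In
algebra this is done with the $I$--adic filtration, whose quotients
$I^s/I^{s+1}$ are free over $F_*$. To do the same in topology, one needs a
tower of spectra with homotopy groups
\[
\cdots\subseteq I^3\subseteq I^2\subseteq I\subseteq T_*
\]
whose layers are wedges of suspensions of $F$.

Baker and W\"urgler \cite{bak,bw} realized the $I$--adic filtration for
completed Johnson--Wilson theory and Morava $K$--theory at odd primes. Baker
and Lazarev \cite{bl} treated homotopy commutative regular quotients of a
commutative $\mathbb S$--algebra. The general result is due to W\"uthrich
\cite[Thm.~6.6]{sw}. For any regular triple $(R,T,F)$, he writes down a
resolution of $T$ in terms of Bockstein operations, shows that its Adams
resolution is a tower of the desired kind, and computes the $F$--homology of
that tower. The resolution is described again, more economically, in
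\cite[\S 2]{swthick}, where the theorem is quoted from \cite{sw}.

The most technical part of the proof in \cite{sw} is the calculation of the
homotopy groups. The Bockstein operations are first located in a universal
coefficient spectral sequence. A geometric boundary theorem then compares
two such spectral sequences, and a calculation of $\Ext$ groups, imported
from \cite{swglasgow,swshort}, identifies the maps in the tower when $T=R$.
A further argument passes from $R$ to $T$.

The purpose of this paper is to prove the same theorem (Theorem
\ref{main} below) without these steps. They are replaced by one observation.
Suppose that a monomial in the generators $x_j$ of $I$ has been lifted to
stage $s$ of the tower, where it maps to the corresponding generator of the
layer. This gives a commutative square between the triangle defining $R/x_j$
and the $s$th triangle of the tower. Completing the square to a morphism of
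triangles lifts $x_j$ times the monomial to stage $s+1$, and the formula for
the Bockstein operations shows that the new lift again maps to the right
generator (Lemma \ref{lift}). So each stage surjects onto its layer in
homotopy, and the groups $I^s$ can be read off for every $T$ at once.

The rest of the theorem comes from a single induction, which builds the
tower and shows that it turns into the integral Koszul complex after smashing
with the quotient of $R$. We need neither the algebra of cohomology operations
nor any duality or comodule theory. Apart from the formal properties of the
category of $R$--modules, the only results quoted in the proof are two
textbook facts about regular sequences.

Several ingredients are taken from earlier work. The resolution is that of
\cite{sw}. The description of the $\Tor$ groups of the ideals $I^s$ by an
integral Koszul complex is due to Baker \cite{baker} and W\"uthrich
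\cite{swglasgow,swshort}, and Lemma \ref{chase} is the diagram chase of
\cite{swshort}. Lemma \ref{free} is a standard universal coefficient
statement, compare \cite[\S 3]{bl} and \cite[Lemma 6.2]{sw}, and Lemma
\ref{unique} belongs to the general theory of Adams resolutions
\cite{miller,chr}. All of these are proved here. Lemma \ref{lift} is a
relative of the classical fact that multiplication by $2$ is detected by
$h_0$ in the Adams spectral sequence \cite[\S 3.1]{ravenel}. We have not seen
it used to compute $I$--adic towers.

Section \ref{notation} fixes notation and recalls regular triples. Section
\ref{bockstein} computes the action of the Bockstein operations on homology.
Section \ref{algebra} contains the algebra, and Section \ref{adams} the
definitions concerning Adams resolutions. The tower is constructed and the
theorem is proved in Section \ref{tower}.

\section{Notation and regular triples}\label{notation}

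Let $R$ be a commutative $\mathbb S$--algebra with $R_*$ concentrated in even
degrees. We work in the derived category $\dr$ of $R$--modules \cite{ekmm}.
It is triangulated and symmetric monoidal, the product $\wedge=\wedge_R$ is
exact and preserves wedges, and homotopy groups detect isomorphisms. Ring
spectra and module spectra are monoids and modules in $\dr$, and $\mu$
denotes a product or an action. We write $M_*$ for the homotopy groups of $M$
and $E^R_*(M)$ for $(E\wedge M)_*$. Suspensions of a map are often denoted by
the same letter as the map.

An unadorned $\otimes$ is taken over $\Z$. For an $R$--module $N$ and a
graded free abelian group $A$, let $N[A]$ be the wedge of suspensions of $N$
indexed by a homogeneous basis of $A$. Integer matrices make this an additive
functor of $A$. We have $N[A]_*=N_*\otimes A$ and
$M\wedge N[A]\cong(M\wedge N)[A]$.

Let $S=(x_0,x_1,\ldots)$ be a finite or infinite regular sequence of
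homogeneous non-zero divisors in $R_*$. Choose triangles
\begin{equation}\label{moore}
\Sigma^{|x_j|}R\xra{\ x_j\ }R\xra{\ \rho_j\ }R/x_j
\xra{\ \beta_j\ }\Sigma^{|x_j|+1}R
\end{equation}
and put $L=\bigwedge_jR/x_j$. For infinite $S$, this means the homotopy
colimit of the finite products $R/x_0\wedge\cdots\wedge R/x_n$ along the maps
$\rho_{n+1}$. Strickland \cite{strickland} constructs ring spectrum
structures on $L$ with unit $\eta=\bigwedge_j\rho_j$. One of them is fixed as
part of the data, and we use nothing about it beyond associativity and the
unit axiom.

\begin{defn}[{\cite[\S 3]{sw}}]
Let $T$ be a commutative ring spectrum in $\dr$ such that $S$ is regular on
$T_*$, and let $F=T\wedge L$. Then $(R,T,F)$ is a \emph{regular triple}.
\end{defn}

We fix such a triple. Let $J\subseteq R_*$ and $I\subseteq T_*$ be the ideals
generated by $S$. By regularity and the long exact sequences of
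\eqref{moore}, the map $\eta$ induces isomorphisms $R_*/J\cong L_*$ and
$T_*/I\cong F_*$.

The \emph{Bockstein operation} $Q_j\colon L\to\Sigma^{|x_j|+1}L$ is
$\rho_j\beta_j$ on the $j$th smash factor and the identity on the others. Let
$u_j\colon R/x_j\to L$ be the identity on the $j$th factor and $\rho_i$ on the
$i$th factor for $i\neq j$. Since $\beta_i\rho_i=0$, we have
\begin{equation}\label{relations}
u_j\rho_j=\eta,\qquad Q_ju_j=\eta\beta_j,\qquad
Q_iu_j=0\quad\text{for }i\neq j.
\end{equation}

Finally, we need the graded rings
\[
\Lambda=\Lambda_\Z(a_0,a_1,\ldots),\qquad P=\Z[y_0,y_1,\ldots],
\]
with $|a_j|=|x_j|+1$ and $|y_j|=|x_j|$. Let $\partial_j$ be the graded
derivation of $\Lambda$ with $\partial_ja_j=1$ and $\partial_ja_i=0$ for
$i\neq j$. Let $V_s$ be the set of monomials with $s$ factors in $P$, and let
$P_s$ be its span. For $y\in V_s$, substituting $x_j$ for $y_j$ gives an
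element $y(x)\in J^s$. We put $K_s=\Lambda\otimes P_s$ and
\[
d=\sum_j\partial_j\otimes y_j\colon K_s\lra\Sigma K_{s+1}.
\]
The sum makes sense because each element of $\Lambda$ is killed by almost all
the $\partial_j$.

\section{Bockstein operations and homology}\label{bockstein}

\begin{lem}\label{free}
Let $W$ and $Y$ be $L$--module spectra with $W_*$ free over $L_*$. Then maps
of $L$--module spectra $W\to Y$ correspond bijectively to $L_*$--linear maps
$W_*\to Y_*$. In particular, if $M$ is an $R$--module with $L^R_*(M)$ free,
then $f\mapsto\mu_*L^R_*(f)$ is a bijection
\[
\dr(M,Y)\cong\Hom_{L_*}(L^R_*(M),Y_*).
\]
\end{lem}

\begin{proof}
Maps of $L$--module spectra $L\wedge M\to Y$ correspond to maps $M\to Y$ in
$\dr$. A basis of $W_*$ therefore gives a module map $L\wedge R[A]\to W$,
where $A$ is the free abelian group on that basis, and this map is an
isomorphism. Module maps $W\to Y$ thus correspond to maps $R[A]\to Y$, that
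is, to choices of images for the basis elements. For the second statement,
take $W=L\wedge M$.
\end{proof}

\begin{lem}\label{homL}
There is an isomorphism of $L_*$--modules $L^R_*(L)\cong L_*\otimes\Lambda$
under which $\eta$ induces the inclusion of $L_*\otimes1$ and $Q_j$ induces
$\partial_j$.
\end{lem}

\begin{proof}
The element $x_j$ annihilates every $L_*$--module. For each $R$--module $M$,
the triangle \eqref{moore} therefore gives a short exact sequence
\[
0\lra L^R_*(M)\lra L^R_*(M\wedge R/x_j)\lra L^R_{*-|x_j|-1}(M)\lra0.
\]
For $M=R$, we obtain a basis of $L^R_*(R/x_j)$ consisting of
$1=(\rho_j)_*(1)$ and an element $a_j$ with $(\beta_j)_*(a_j)=1$. For general
$M$, the external product with $a_j$ splits the sequence, up to sign.
(External products are $R_*$--bilinear, hence $L_*$--bilinear, whether or not
$L$ is commutative.) By induction, the elements $b_0\times\cdots\times b_n$
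with $b_j\in\{1,a_j\}$ form a basis of
$L^R_*(R/x_0\wedge\cdots\wedge R/x_n)$. We match them with the monomials
$b_0\cdots b_n$ of $\Lambda$ and pass to the colimit.

The map $\rho_j\beta_j$ sends $a_j$ to $1$ and $1$ to $0$. By naturality of
the external product, $Q_j$ acts in this way on the factor $b_j$, with the
sign $(-1)^{|b_0|+\cdots+|b_{j-1}|}$. This is $\partial_j$.
\end{proof}

The layers of the tower will be the $L$--module spectra
\[
G_s=L[P_s]=\bigvee_{y\in V_s}\Sigma^{|y|}L .
\]
Write $\sigma_y$ for the inclusion of the summand indexed by $y$. Define
$\delta_s\colon G_s\to\Sigma G_{s+1}$ by requiring that $\delta_s\sigma_y$
have component $Q_j$ in the summand $yy_j$, for each $j$, and component zero
in all other summands. There is exactly one such map even when $S$ is
infinite. Indeed, $Q_j$ corresponds under Lemma \ref{free} to
$\mu_*\partial_j$, and each element of $L_*\otimes\Lambda$ is killed by
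almost all of these homomorphisms. So they are the components of a unique
homomorphism into the direct sum $(\Sigma G_{s+1})_*$.

We have obtained a sequence
\begin{equation}\label{seq}
\ast\lra R\xra{\ \eta\ }G_0\xra{\ \delta_0\ }\Sigma G_1
\xra{\ \delta_1\ }\Sigma^2G_2\lra\cdots .
\end{equation}
It is the sequence of \cite[\S 6]{sw}, where $G_s$ is called $J^s/J^{s+1}$
and $\delta_s$ is called $\wt\eps^{\,s}$. We shall use two properties of it.
First, Lemma \ref{homL} gives
\begin{equation}\label{homG}
L^R_*(G_s)=L_*\otimes K_s,\qquad L^R_*(\delta_s)=d.
\end{equation}
Second, a map from the finite $R$--module $R/x_j$ to a wedge is determined by
its components, so \eqref{relations} gives
\begin{equation}\label{key}
\delta_s\,\sigma_y\,u_j=\sigma_{yy_j}\,\eta\,\beta_j .
\end{equation}

\section{The algebra of the Koszul complex}\label{algebra}

Let $(r_j)$ be a sequence in a commutative ring which is regular on a module
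$M$, and let $\mathfrak a$ be the ideal it generates. We quote two facts.
\begin{itemize}
\item[(a)] The Koszul complex $M\otimes\Lambda$, with differential
$\sum_jr_j\otimes\partial_j$ and graded by exterior degree, is a resolution
of $M/\mathfrak aM$ \cite[Thm.~16.5]{matsumura}.
\item[(b)] The map
$(M/\mathfrak aM)\otimes P_s\to\mathfrak a^sM/\mathfrak a^{s+1}M$ which
substitutes $r_j$ for $y_j$ is an isomorphism \cite[Thm.~16.2]{matsumura}.
\end{itemize}
Both extend from finite to infinite sequences, since any given cycle or
relation involves only finitely many $r_j$.

Applied to the sequence $(y_j)$ in $P$, fact (a) says that
\begin{equation}\label{koszul}
0\lra\Z\lra K_0\xra{\ d\ }\Sigma K_1\xra{\ d\ }\Sigma^2K_2\lra\cdots
\end{equation}
is exact. Let $Z_s\subseteq K_s$ be the kernel of $d$, so that $Z_0=\Z$.
Subgroups of free abelian groups are free. Hence the $Z_s$ are free, and the
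sequences $0\to Z_s\to K_s\to\Sigma Z_{s+1}\to0$ split. We denote by $\cK$
the diagram
\[
\xymatrix@!C=.9cm{
\cdots\ \ar[r]^-0 & Z_2\ar[r]^0\ar[d] & Z_1\ar[r]^0\ar[d] & Z_0\ar[d]\\
& K_2\ar[lu]^d|-\circ & K_1\ar[lu]^d|-\circ & K_0\ar[lu]^d|-\circ}
\]
in which the vertical maps are the inclusions and a circle marks a map of
degree $-1$.

\begin{lem}\label{chase}
Let $A$ be a graded abelian group. Suppose given an exact sequence of graded
abelian groups
\[
D'\xra{\ i\ }D\xra{\ p\ }A\otimes K_s\xra{\ e\ }\Sigma D'\xra{\ i\ }\Sigma D
\]
and a map $p'\colon D'\to A\otimes K_{s+1}$ with $p'e=d$. If $p$ is an
isomorphism onto $A\otimes Z_s$, then $i=0$ and $p'$ is an isomorphism onto
$A\otimes Z_{s+1}$.
\end{lem}

\begin{proof}
As $p$ is injective, $i=0$. So $e$ is surjective, with kernel
$A\otimes Z_s=\ker d$. Hence $p'$ is injective and has the same image as $d$.
\end{proof}

Let $\cA(T)$ be the diagram formed by the long exact sequences of
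$\Tor^{T_*}_{*,*}(F_*,-)$ associated to
\begin{equation}\label{ses}
0\lra I^{s+1}\xra{\ i\ }I^s\xra{\ p\ }I^s/I^{s+1}\lra0\qquad(s\geq0),
\end{equation}
graded by total degree. For $T=R$, we get the diagram $\cA(R)$ of the groups
$\Tor^{R_*}_{*,*}(L_*,J^s)$ and $\Tor^{R_*}_{*,*}(L_*,J^s/J^{s+1})$. The
$F$--homology of the tower is expressed in \cite{sw} in terms of these
diagrams, and the next statement translates them into $\cK$.

\begin{prop}\label{tor}
There is an isomorphism $\cA(T)\cong F_*\otimes\cK$ of diagrams of
$F_*$--modules. In particular, $\cA(R)\cong L_*\otimes\cK$.
\end{prop}

\begin{proof}
By (a), $\Tor^{T_*}_{*,*}(F_*,M)$ is the homology of $M\otimes\Lambda$ with
differential $\sum_jx_j\otimes\partial_j$. For $M=I^s/I^{s+1}$ the
differential vanishes, and by (b) the homology is $F_*\otimes K_s$. The class
$\bar t\otimes a\otimes y$ lifts to $t\,y(x)\otimes a\in I^s\otimes\Lambda$,
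which has boundary $\sum_jt\,x_j\,y(x)\otimes\partial_ja$. So the connecting
homomorphism of \eqref{ses}, followed by $p_*$, is $d$. For $s=0$, the map
$p_*$ is the inclusion of $F_*=F_*\otimes Z_0$. Now apply Lemma \ref{chase}
inductively.
\end{proof}

\section{Adams resolutions}\label{adams}

We spell out the notions attached to the Adams injective class of a ring
spectrum $E$ in $\dr$; see \cite{miller,chr} and \cite[\S 5]{sw}. An
$R$--module is \emph{$E$--injective} if it is a retract of some $E\wedge N$.
A map $f$ is \emph{$E$--null} if $E\wedge f=0$. In that case $gf=0$ for any
map $g$ into $E\wedge N$, because $gf$ factors through $E\wedge f$. The same
then holds for any map $g$ into an $E$--injective.

A \emph{relative injective resolution} of $M$ with respect to $E$ is a
complex
\[
\ast\lra M\lra Y_0\lra\Sigma Y_1\lra\Sigma^2Y_2\lra\cdots
\]
with all $Y_s$ $E$--injective which becomes split exact under $E\wedge-$.
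Split exact means isomorphic to a sequence of inclusions and projections
$\ast\to W_0\to W_0\vee W_1\to W_1\vee W_2\to\cdots$. An \emph{associated
Adams resolution} consists of triangles
\[
M_{s+1}\xra{\ \iota\ }M_s\xra{\ \kappa\ }Y_s\xra{\ \eps\ }\Sigma M_{s+1}
\qquad(s\geq0)
\]
with $M_0=M$ and all $\iota$ $E$--null, such that $\kappa\colon M\to Y_0$ and
the composites $\kappa\eps\colon Y_s\to\Sigma Y_{s+1}$ are the maps of the
complex.

\begin{lem}\label{unique}
Any two Adams resolutions associated to the same complex are isomorphic.
\end{lem}

\begin{proof}
Let $f_s\colon M_s\to M'_s$ be an isomorphism with $\kappa'f_s=\kappa$,
starting with $f_0=1$. Complete $f_s$ and the identity of $Y_s$ to an
isomorphism of triangles, with third component $f_{s+1}$. Then
$(\kappa'f_{s+1}-\kappa)\eps=\kappa'\eps'-\kappa\eps=0$. So
$\kappa'f_{s+1}-\kappa$ factors through the $E$--null map $\iota$. Its target
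is $E$--injective, so it is zero and the induction continues.
\end{proof}

\section{Construction of the tower}\label{tower}

\begin{prop}\label{build}
There is a tower $\cX$ of triangles
\[
X_{s+1}\xra{\ \iota\ }X_s\xra{\ \kappa\ }G_s\xra{\ \eps\ }\Sigma X_{s+1}
\qquad(s\geq0)
\]
which starts with $\kappa=\eta\colon X_0=R\to G_0$ and satisfies
$\kappa\eps=\delta_s$, such that $L\wedge\cX\cong L[\cK]$ as diagrams of
$L$--module spectra.
\end{prop}

\begin{proof}
Suppose that we have a map $\kappa\colon X_s\to G_s$ which takes $L^R_*(X_s)$
isomorphically onto $L_*\otimes Z_s$. For $s=0$, the unit $\eta$ is such a
map by Lemma \ref{homL}. Extend $\kappa$ to a triangle as in the statement.
By \eqref{homG}, the composite $\delta_s\kappa$ is zero on $L$--homology. As
$L^R_*(X_s)$ is free, Lemma \ref{free} shows that $\delta_s\kappa=0$. So
$\delta_s$ factors through $\eps$, which provides the next map
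$\kappa\colon X_{s+1}\to G_{s+1}$. By Lemma \ref{chase}, it takes
$L^R_*(X_{s+1})$ isomorphically onto $L_*\otimes Z_{s+1}$, and
$L^R_*(\iota)=0$.

This constructs $\cX$ together with an isomorphism
$L^R_*(\cX)\cong L_*\otimes\cK$. Thus $L\wedge\cX$ and $L[\cK]$ are diagrams
of $L$--module spectra with isomorphic diagrams of homotopy groups, all of
them free over $L_*$. They are isomorphic by Lemma \ref{free}.
\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{lift}
For each $y\in V_s$ there is a class $\wt y\in(X_s)_{|y|}$ with
\[
\iota^s\,\wt y=y(x)\in R_*\qquad\text{and}\qquad
\kappa\,\wt y=\sigma_y\eta\in(G_s)_* .
\]
\end{lem}

\begin{proof}
For $s=0$, take $\wt 1=1$. Write a given element of $V_{s+1}$ as $yy_j$, and
assume that $\wt y$ has been found. Consider the diagram below, in which the
even suspension $\Sigma^{|y|}$ of the top row is omitted from the notation.
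\[
\xymatrix@C=1.2cm{
\Sigma^{|x_j|}R\ar[r]^-{x_j}\ar@{-->}[d]^{b} &
R\ar[r]^-{\rho_j}\ar[d]^{\wt y} &
R/x_j\ar[r]^-{\beta_j}\ar[d]^{\sigma_yu_j} &
\Sigma^{|x_j|+1}R\ar@{-->}[d]^{\Sigma b}\\
X_{s+1}\ar[r]^-{\iota} & X_s\ar[r]^-{\kappa} & G_s\ar[r]^-{\eps} &
\Sigma X_{s+1}}
\]
The middle square commutes because $u_j\rho_j=\eta$. So there is a map $b$
which completes it to a morphism of triangles. The left square gives
$\iota^{s+1}b=x_j\,y(x)$. The right square and \eqref{key} give
\[
\kappa\,b\,\beta_j=\kappa\,\eps\,\sigma_yu_j=\delta_s\,\sigma_yu_j
=\sigma_{yy_j}\eta\,\beta_j .
\]
Since the top row is a triangle, it follows that
$\kappa b-\sigma_{yy_j}\eta$ is a multiple of $x_j$. But $x_j$ annihilates
$(G_{s+1})_*$. Hence $\kappa b=\sigma_{yy_j}\eta$, and $b$ is the required
class.
\end{proof}

We can now prove \cite[Thm.~6.6]{sw}.

\begin{thm}[W\"uthrich]\label{main}
Let $(R,T,F)$ be a regular triple with $F=T\wedge L$.
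\begin{itemize}
\item[(i)] The image of \eqref{seq} under $T\wedge-$,
\begin{equation}\label{seqT}
\ast\lra T\lra F\lra\Sigma\,T\wedge G_1\lra\Sigma^2\,T\wedge G_2\lra\cdots,
\end{equation}
is a relative injective resolution of $T$, both with respect to $L$ and with
respect to $F$.
\item[(ii)] Up to isomorphism, the associated Adams resolution is the tower
of $T$--module spectra $T\wedge\cX$. Its diagram of homotopy groups is
isomorphic to
\[
\xymatrix@!C=1.1cm{
\cdots\ \ar[r]^-i & I^2\ar[r]^i\ar[d]^p & I\ar[r]^i\ar[d]^p & T_*\ar[d]^p\\
& I^2/I^3 & I/I^2 & F_*}
\]
and is made up of the short exact sequences \eqref{ses}. On $F$--homology,
there are isomorphisms of diagrams of $F_*$--modules
\[
F^R_*(T\wedge\cX)\cong F^R_*(T)\otimes_{L_*}\cA(R)
\cong F^R_*(T)\otimes_{F_*}\cA(T).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) The sequence \eqref{seq} is a complex, because $\delta_s=\kappa\eps$ and
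$\eps\kappa=0$. By Proposition \ref{build}, its smash product with $L$ is
obtained by applying $L[-]$ to the split exact sequence \eqref{koszul}. So it
is split exact, and it remains so after smashing with $T$ or with
$T\wedge T$. This says that \eqref{seqT} becomes split exact under $L\wedge-$
and under $F\wedge-$. Moreover
\[
T\wedge G_s\cong L\wedge T[P_s]\cong F\wedge R[P_s]
\]
is injective for both $L$ and $F$.

(ii) Proposition \ref{build} gives $L\wedge\iota=0$, so the maps
$T\wedge\iota$ are both $L$--null and $F$--null. Therefore $T\wedge\cX$ is an
Adams resolution associated to \eqref{seqT}. It is unique by Lemma
\ref{unique}.

To find the homotopy groups, put $D_s=(T\wedge X_s)_*$ and consider
\[
\kappa_*\colon D_s\lra(T\wedge G_s)_*=F_*\otimes P_s .
\]
By Lemma \ref{lift}, it sends $t\wedge\wt y$ to $\bar t\otimes y$ for all
$t\in T_*$ and $y\in V_s$. So it is surjective, and the triangles give short
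exact sequences
\[
0\lra D_{s+1}\xra{\ \iota_*\ }D_s\xra{\ \kappa_*\ }F_*\otimes P_s\lra0 .
\]
We may thus regard the $D_s$ as submodules of $D_0=T_*$, and then
$t\wedge\wt y$ is the element $t\,y(x)$. Assume inductively that $D_s=I^s$.
Each element of $D_s$ is then a finite sum $\sum_{y\in V_s}t_y\,y(x)$, and
$\kappa_*$ sends it to $\sum\bar t_y\otimes y$. The kernel $D_{s+1}$ consists
of the sums with all $t_y\in I$. Hence $D_{s+1}=I^{s+1}$, and $\kappa_*$ is
identified with the projection $I^s\to I^s/I^{s+1}$.

Finally, smash the isomorphism of Proposition \ref{build} with $T\wedge T$.
This gives $F\wedge T\wedge\cX\cong(F\wedge T)[\cK]$, compatibly with the
actions of $L$ and of the first factor $T$. On homotopy groups we get
\[
F^R_*(T\wedge\cX)\cong F^R_*(T)\otimes\cK
\]
as diagrams of $F_*$--modules. By Proposition \ref{tor}, the right hand side
is isomorphic to both tensor products in the statement.
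\end{proof}

\begin{rem}
It is pointed out in \cite[\S 2]{swthick} that commutativity of $T$ can be
weakened to commutativity of $T_*$. The calculation of homotopy groups above
does not use the product on $T$ at all. For any $R$--module $M$ such that $S$
is regular on $M_*$, it shows that $M\wedge\cX$ is an Adams resolution with
respect to $L$ which realizes the filtration of $M_*$ by the submodules
$J^sM_*$.
\end{rem}

\end{document}
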